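\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tS}{\overline{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Steinberg's conjugacy conjecture for groups of arbitrary isogeny type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed
field of odd characteristic $p$. Steinberg conjectured that an element
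of $G$ is determined up to conjugacy by its Jordan forms on the
irreducible $G$-modules. We prove this, for every isogeny type, when
$p$ exceeds an explicit bound; for a classical root system, twice the
rank suffices. In types $A$, $B$ and $C$ we prove it in every odd
characteristic for elements whose unipotent part has order at most $p$.

The second result requires modules which are not tilting: we exhibit
two such elements of $\PGL_{4p+2}$ which are not conjugate but have the
same Jordan form on every tilting module. The conjecture for all
elements in all good characteristics is not settled here.
\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>2$, and
let $G$ be a connected reductive group over $k$ with root system $R$.
All modules are rational and finite dimensional.

Say that $a,a'\in G$ are \emph{similar on} a $G$-module if they have
the same Jordan form on it, and that they are \emph{similar} if this
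is so for every irreducible $G$-module. Steinberg conjectured in 1966,
for semisimple groups, that similar elements are conjugate
\cite[Problem (4)]{St-ICM}.

For $\SL_n$ and $\Sp_{2n}$ the natural module settles the matter. It is
not available for $\PGL_n$, nor for a general central quotient of a
product of such groups. There the centralizer of a semisimple element
can be disconnected, and its component group permutes the unipotent
classes of the connected centralizer. Our concern is with groups of
this kind, so we place no condition on the isogeny type.

Attach an integer $b$ to each irreducible root system as follows:
\[
\begin{array}{c|ccccccc}
 & A_n,\,B_n,\,C_n & D_n\ (n\ge4) & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
b & 2 & 2n & 20 & 44 & 44 & 96 & 270
\end{array}
\]

\begin{theorem}\label{thm:main}
Assume that $p>b$ for each irreducible component of $R$. Let
$a,a'\in G$ be similar, and suppose that the unipotent part $u$ of $a$
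satisfies $u^p=1$. Then $a$ and $a'$ are conjugate in $G$.
\end{theorem}

The proof is completed in \S\ref{sec:proof}. If $p$ is at least the
Coxeter number of each component of $R$, every unipotent element
satisfies $u^p=1$ \cite{Te}. Hence:

\begin{cor}\label{cor:all}
Assume that $p>n$ for each component of type $A_n$, that $p>2n$ for
each component of type $B_n$, $C_n$ or $D_n$, and that $p>b$ for each
exceptional component. Then any two similar elements of $G$ are
conjugate.
\end{cor}

For small $p$, the proof of Theorem \ref{thm:main} uses truncated
symmetric powers. Exterior powers would not be enough, as we show in
\S\ref{sec:tilting}:

\begin{theorem}\label{thm:tilting}
The group $\PGL_{4p+2}$ has two elements of order $4p$ which are
similar on every tilting module but are not conjugate.
\end{theorem}

\begin{rem}
Steinberg proved the conjecture for semisimple elements
\cite[6.6]{St-reg} and in characteristic $0$ \cite{St-conj}. Korhonen
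\cite{Ko} found a unipotent counterexample in type $C_5$ in
characteristic $2$, and recorded the case of good characteristic as
open. His positive results concern unipotent elements, in simple groups
of rank at most $5$ and in exceptional groups; in good characteristic
the latter case comes from Lawther's computations \cite{La}.
\end{rem}

\begin{rem}
Our results fall short of the conjecture in good characteristic. They
say nothing about unipotent parts of order greater than $p$, about
$p=2$, or about type $D$ and the exceptional types when $p\le b$. We do
not expect the bounds for those types to be sharp.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Replacing a unipotent element by an
element of the torus of an $\SL_2$ containing it is the familiar method
in characteristic $0$. The numbers $[j]_y$ below are the quantum
dimensions of \cite{GK,GM}. Lemma \ref{lem:free} is due to Almkvist and
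Fossum \cite{AF}. Theorem \ref{thm:tilting} is modeled on the failure of
element-wise conjugacy to imply conjugacy in $\PGL_n(\C)$ \cite{Lar};
its proof reduces tilting modules to exterior powers as in \cite{Ko}.
\end{rem}

\section{Quantum traces}\label{sec:traces}

Let $u$ generate a group of order $p$. For $1\le j\le p$, write $J_j$
for the $k\langle u\rangle$-module on which $u$ has a single Jordan
block of size $j$; thus $J_p$ is free. Put
\[
\Omega_j=\{j-1,\,j-3,\,\dots,\,1-j\},\qquad
[j]_y=\sum_{w\in\Omega_j}y^w ,
\]
and $\Omega_0=\emptyset$. Call $y\in\C$ \emph{admissible} if $y=1$, or
if $y^{2p}=1$ and $y^2\ne1$. For admissible $y$, let $\nu_y$ be the
function on $k\langle u\rangle$-modules which is additive on direct
sums and has $\nu_y(J_j)=[j]_y$. Fix a primitive $p$-th root of unity
$\zeta\in\C$.

\begin{lem}\label{lem:nu}
Let $y$ be admissible.
\begin{enumerate}
\item Identify $u$ with
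$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in\SL_2$. If
$M$ is a tilting $\SL_2$-module, then $\nu_y(M)$ is the value at $y$ of
the formal character of $M$.
\item $\nu_y(M\otimes M')=\nu_y(M)\nu_y(M')$ for all
$k\langle u\rangle$-modules $M,M'$.
\item We have
$\sum_i\nu_y(\Lambda^iJ_j)t^i=\prod_{w\in\Omega_j}(1+y^wt)$. For $i<p$,
the number $\nu_y(S^iJ_j)$ is the coefficient of $t^i$ in
$\prod_{w\in\Omega_j}(1-y^wt)^{-1}$.
\item If $0\to M'\to P\to M\to0$ is exact and $P$ is free, then
$\nu_\zeta(M)=-\nu_\zeta(M')$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the standard description of the indecomposable tilting modules
$T(n)$; see \cite{Do} or \cite[II.E]{Ja-RAG}. For $n\le p-1$, the module
$T(n)$ is simple and restricts to $J_{n+1}$. For $n\ge p-1$ it is free
over $\langle u\rangle$, and its character is divisible by that of the
Steinberg module. Since $[p]_y=0$ for admissible $y\ne1$, this gives
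(1); for $y=1$ both sides are the dimension.

Tensor products and direct summands of tilting modules are tilting.
This gives (2). It also gives (3), because for $i<p$ the $i$-th exterior
and symmetric powers are summands of the $i$-th tensor power, while
$\Lambda^pJ_p$ is trivial.

In (4), up to free summands, $M'$ is obtained from $M$ by replacing each
$J_j$ with $j<p$ by $J_{p-j}$. Now $[p-j]_\zeta=-[j]_\zeta$.
\end{proof}

Fix a homomorphism from the ring of algebraic integers to $k$. It sends
$\zeta$ to $1$, and it maps the roots of unity of order prime to $p$
bijectively onto the roots of unity in $k$. Write
$\sigma\mapsto\hat\sigma$ for the inverse bijection.

Let $a=su$ be the Jordan decomposition of an element of finite order
with $u^p=1$. Suppose that $a$ acts on a module $M$ with $m_{\sigma,j}$
Jordan blocks of size $j$ and eigenvalue $\sigma$. The \emph{quantum
trace} of $a$ on $M$ is
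\[
\chi(M,a)=\sum_{\sigma,j}m_{\sigma,j}\,\hat\sigma\,[j]_\zeta .
\]
It is additive on direct sums, and it is multiplicative by Lemma
\ref{lem:nu}(2). Its image in $k$ is the trace of $s$ on $M$. By Lemma
\ref{lem:nu}(3),
\begin{equation}\label{eq:exterior}
\sum_i\chi(\Lambda^iM,a)\,t^i=\prod_{\sigma,j}\ \prod_{w\in\Omega_j}
(1+\hat\sigma\zeta^wt)^{m_{\sigma,j}} .
\end{equation}

\section{Truncated symmetric powers}\label{sec:truncated}

For a vector space $V$, let $\tS(V)=\bigoplus_n\tS^nV$ be the quotient of
the symmetric algebra $S(V)$ by the ideal generated by the $p$-th powers
of the elements of $V$. Note that
$\tS(V\oplus V')=\tS(V)\otimes\tS(V')$.

\begin{prop}\label{prop:ZS}
Each non-zero $\tS^nV$ is an irreducible $\SL(V)$-module. If $V$ is
symplectic, each $\tS^nV$ is a direct sum of irreducible
$\Sp(V)$-modules.
\end{prop}

\begin{proof}
See \cite{ZS}. For $\Sp(V)$ the module is irreducible except in the
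middle degree $n=(p-1)\dim V/2$, where it has at most two summands.
\end{proof}

Choose a basis $x_1,\dots,x_j$ of $J_j$ with $(u-1)x_i=x_{i-1}$ and
$x_0=0$. Let $B_j=\bigoplus_mB_j^m\subset S(J_j)$ be the space of
polynomials having degree less than $p$ in $x_j$. It is stable under
$u$, and it is a free module over $k[x_1,\dots,x_{j-1}]$.

\begin{lem}\label{lem:free}
$B_j^m$ is a free $k\langle u\rangle$-module whenever $m>p-j$.
\end{lem}

\begin{proof}
First take $j=p$. The vectors $u^ix_p$ form a basis of $J_p$ which $u$
permutes cyclically. Their product $N$ is invariant, and is monic of
degree $p$ in $x_p$, so $B_p\simeq S(J_p)/(N)$. The monomials in the
$u^ix_p$ which have positive degree and are not divisible by $N$ are
permuted freely. This proves the lemma for $j=p$.

For $j<p$, multiplication by the invariant vector $x_1\in J_{j+1}$ gives
an exact sequence
\[
0\to B_{j+1}^{m-1}\to B_{j+1}^m\to B_j^m\to0 .
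\]
If $m>p-j$, the first two terms are free by descending induction on $j$.
Free modules are injective, so the third term is free.
\end{proof}

\begin{prop}\label{prop:series}
The polynomial $f_j(t)=\sum_n\nu_\zeta(\tS^nJ_j)\,t^n$ is given by
\[
f_j(t)=(1-t^p)\prod_{w\in\Omega_{j-1}}(1-\zeta^wt^p)
\prod_{w\in\Omega_j}(1-\zeta^wt)^{-1}.
\]
\end{prop}

\begin{proof}
Let $W$ be the span of $x_1^p,\dots,x_{j-1}^p$. It is $u$-stable and
isomorphic to $J_{j-1}$ (zero if $j=1$). The natural map
$B_j\to\tS(J_j)$ is surjective with kernel $WB_j$, and
$x_1^p,\dots,x_{j-1}^p$ is a regular sequence on $B_j$. So for $n=lp+i$
with $0\le i<p$, the Koszul complex gives an exact sequence of
$k\langle u\rangle$-modules
\[
0\to\Lambda^lW\otimes B_j^i\to\Lambda^{l-1}W\otimes B_j^{i+p}\to\cdots
\to B_j^n\to\tS^nJ_j\to0 .
\]
By Lemma \ref{lem:free}, every term other than the first and the last is
free. As $B_j^i=S^iJ_j$, Lemma \ref{lem:nu} yields
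\[
\nu_\zeta(\tS^nJ_j)=(-1)^l\,\nu_\zeta(\Lambda^lW)\,\nu_\zeta(S^iJ_j).
\]

We have
$\sum_l(-1)^l\nu_\zeta(\Lambda^lW)t^{lp}=\prod_{w\in\Omega_{j-1}}(1-\zeta^wt^p)$.
The elements of $\Omega_j$ are distinct modulo $p$, so
$(1-t^p)\prod_{w\in\Omega_j}(1-\zeta^wt)^{-1}$ is a polynomial of degree
less than $p$. By Lemma \ref{lem:nu}(3) it agrees with
$\sum_{i<p}\nu_\zeta(S^iJ_j)t^i$ modulo $t^p$, and so the two are equal.
\end{proof}

\begin{lem}\label{lem:independent}
If $m_1,\dots,m_p$ are integers with $\prod_jf_j^{m_j}=1$, then every
$m_j$ is $0$.
\end{lem}

\begin{proof}
Put $M=\sum_jm_j$. In the ring $\Z[x]/(x^p-1)$, put
\[
g=\sum_jm_j\sum_{w\in\Omega_{j-1}}x^w,\qquad
h=\sum_jm_j\sum_{w\in\Omega_j}x^w .
\]
The order of $\prod_jf_j^{m_j}$ at a point $t$ with $t^p=\zeta^{-w}\ne1$
is the coefficient of $x^w$ in $g$. Hence $g$ is a constant $c$. The
order at $t=\zeta^{-w}$ is then $M+c$ minus the coefficient of $x^w$ in
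$h$. Hence
\[
h=(M+c)(1+x+\cdots+x^{p-1}).
\]

Since $[j]_\zeta=\zeta[j-1]_\zeta+\zeta^{1-j}$, the equation
$h(\zeta)=0$ reads $c+\sum_jm_j\zeta^{-j}=0$. So the integers
$m_1,\dots,m_{p-1}$ and $m_p+c$ have a common value $\mu$, and
$M+c=p\mu$. Now $h(1)=p^2\mu$, while also $h(1)=g(1)+M=p\mu$. Thus
$\mu=0$ and $c=-m_p$. Finally $c=g(1)=(p-1)m_p$, whence $m_p=0$.
\end{proof}

\begin{cor}\label{cor:jordan}
Let $a\in\GL(V)$ have finite order, with unipotent part satisfying
$u^p=1$. The numbers $\chi(\tS^nV,a)$, $n\ge0$, determine the Jordan form
of $a$.
\end{cor}

\begin{proof}
With $m_{\sigma,j}$ as in \S\ref{sec:traces},
\[
\sum_n\chi(\tS^nV,a)\,t^n=\prod_\sigma\prod_jf_j(\hat\sigma t)^{m_{\sigma,j}} .
\]
The zeros of the $f_j$ are $p^2$-th roots of unity, and each
$\hat\sigma$ has order prime to $p$. So the factors belonging to
different $\sigma$ have no common zero. They have constant term $1$, so
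each is determined by the product. Apply Lemma \ref{lem:independent}.
\end{proof}

\section{Semisimple parts of finite order}

Fix a maximal torus $T$ of $G$, with Weyl group $W$. We need two standard
facts. Semisimple elements having the same trace on every irreducible
module are conjugate, since these traces span $k[T]^W$; compare
\cite[6.6]{St-reg}. For $t\in T$, the group $C_G(t)$ is generated by $T$,
the root subgroups for the roots which are trivial on $t$, and
representatives of the elements of $W$ which fix $t$ \cite[II.4.1]{SS}.

\begin{lem}\label{lem:finite}
It suffices to prove Theorem \ref{thm:main} when $a=su$ and $a'=su'$ have
the same semisimple part $s$, this element has finite order, and
$u^p=u'^p=1$.
\end{lem}

\begin{proof}
The semisimple parts of similar elements are conjugate, so we may suppose
that both equal $s\in T$. The unipotent element $u'^p$ acts trivially on
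every irreducible module, and is therefore $1$.

Let $D$ be the Zariski closure of $\langle s\rangle$. It is centralized by
$u$ and $u'$. The eigenspaces of $s$ on a $G$-module are the weight spaces
of $D$. So $u$ and $u'$ have the same Jordan form on each $D$-weight space
of each irreducible module. It follows that $s_1u$ and $s_1u'$ are similar
for every $s_1\in D$.

Consider the $s_1\in D$ such that $\alpha(s_1)\ne1$ for each root with
$\alpha(s)\ne1$, and $w(s_1)\ne s_1$ for each $w\in W$ with $w(s)\ne s$.
They form an open subset of $D$ containing $s$, and they satisfy
$C_G(s_1)=C_G(s)$. Elements of finite order are dense in $D$, so we may
choose such an $s_1$ of finite order; compare \cite[Lemma 17]{MS}. Any
element conjugating $s_1u$ to $s_1u'$ centralizes $s_1$, and hence
conjugates $su$ to $su'$.
\end{proof}

\section{Passing to the simply connected cover}

Choose a central isogeny
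\[
\tilde G=G_1\times\cdots\times G_r\times S\to G,
\]
where the $G_i$ are quasisimple and simply connected and $S$ is a torus.
Let $Z$ be its kernel on $k$-points, a finite group of order prime to $p$.
On an irreducible $\tilde G$-module $L$, the group $Z$ acts by a character
$\omega_L$.

Let $a=su$ and $a'=su'$ be as in Lemma \ref{lem:finite}. Lift $s$ to
$\tilde G$. Each of $u,u'$ has a unique unipotent lift, which therefore
commutes with the lift of $s$. We use the same letters for these lifts and
for their products.

\begin{prop}\label{prop:lift}
Suppose that the images of $a$ and $a'$ in $G$ are similar.
\begin{enumerate}
\item If $L_1,\dots,L_m$ are irreducible $\tilde G$-modules with
$\prod_i\omega_{L_i}=1$, then $a$ and $a'$ are similar on
$L_1\otimes\cdots\otimes L_m$.
\item There is $z\in Z$ such that $\chi(L,za)=\chi(L,a')$ for every
irreducible $\tilde G$-module $L$.
\end{enumerate}
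\end{prop}

\begin{proof}
Let $q$ be a large power of $p$ which is congruent to $1$ modulo $|Z|$ and
modulo the order of $s$. Write $L^{[q]}$ for the Frobenius twist of $L$.
Then $Z$ acts on $L^{[q]}$ by $\omega_L$, and each of $a,a'$ has the same
Jordan form on $L^{[q]}$ as on $L$. By Steinberg's tensor product theorem,
\[
L_1^{[q]}\otimes L_2^{[q^2]}\otimes\cdots\otimes L_m^{[q^m]}
\]
is irreducible. Its highest weight is $q$ times a weight which is trivial
on $Z$. As $q$ is large, that highest weight is trivial on the
scheme-theoretic kernel of the isogeny, so the module is a $G$-module.
This proves (1).

By (1), we have $\prod_i\chi(L_i,a)=\prod_i\chi(L_i,a')$ whenever
$\prod_i\omega_{L_i}=1$. Taking $|Z|$ copies of $L$ shows that $\chi(L,a)$
and $\chi(L,a')$ vanish together. When they do not vanish, put
\[
\rho(L)=\chi(L,a')/\chi(L,a).
\]
The characters $\omega_L$ of these modules generate a subgroup $A$ of the
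finite group $\Hom(Z,k^\times)$, and they generate it as a monoid.

We claim that $\prod_i\omega_{L_i}\mapsto\prod_i\rho(L_i)$ is a
well-defined homomorphism $A\to\C^\times$. Indeed, given two expressions
for an element of $A$, append $|Z|-1$ copies of the second to each. Both
products of characters become trivial, so both products of the $\rho(L)$
become $1$. The claim follows by cancellation.

Extend this homomorphism to $\Hom(Z,k^\times)$. By duality it has the form
$\omega\mapsto\widehat{\omega(z)}$ for some $z\in Z$. Since
$\chi(L,za)=\widehat{\omega_L(z)}\,\chi(L,a)$, we obtain (2).
\end{proof}

\section{Quasisimple groups}

In this section $G$ is quasisimple and simply connected, and $p>b$. We
fix elements $a,a'\in G$ of finite order whose unipotent parts have order
at most $p$, and we assume:
\begin{enumerate}
\item[(a)] $\chi(L,a)=\chi(L,a')$ for every irreducible $G$-module $L$;
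\item[(b)] $a$ and $a'$ are similar on every irreducible $G$-module on
which the center of $G(k)$ acts trivially.
\end{enumerate}
Note that (a) extends to direct sums of irreducible modules. Recall also
that, since $p\ne2$, two elements of a symplectic or full orthogonal group
are conjugate in that group as soon as they have the same Jordan form
\cite[IV.2]{SS}.

\begin{prop}\label{prop:AC}
If $G$ has type $A$ or $C$, then $a$ and $a'$ are conjugate.
\end{prop}

\begin{proof}
Let $V$ be the natural module. By (a) and Proposition \ref{prop:ZS}, the
two elements have the same quantum trace on each $\tS^nV$. By Corollary
\ref{cor:jordan} they have the same Jordan form on $V$.
\end{proof}

\begin{prop}\label{prop:BD}
If $G$ has type $B$ or $D$, then $a$ and $a'$ are conjugate.
\end{prop}

\begin{proof}
Write $G=\Spin(V)$. We first show that $a$ and $a'$ have the same Jordan
form on $V$. In type $B$ this is immediate from (b).

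In type $D_n$, each $\Lambda^iV$ is a direct sum of irreducible modules
\cite[II.8.21]{Ja-RAG}. So by (a) the polynomial \eqref{eq:exterior} for
$M=V$ is the same for $a$ and $a'$. Fix an eigenvalue $\sigma$, and let
$m_j$ be the number of blocks of $a$ of size $j$ and eigenvalue $\sigma$,
minus the corresponding number for $a'$. Comparing zeros in
\eqref{eq:exterior} gives $\sum_jm_j[j]_\zeta=0$. On multiplying by
$\zeta-\zeta^{-1}$ we find that $m_j=m_{p-j}$ for $1\le j<p$. If
$m_j\ne0$, one of $a,a'$ thus has blocks of both sizes $j$ and $p-j$,
contrary to $\dim V=2n<p$. For the same reason $m_p=0$.

In either type, then, the images of $a$ and $a'$ are conjugate in the
orthogonal group. Hence
\[
a'=\epsilon\,gag^{-1}
\]
with $\epsilon=\pm1$ and with $g$ a product of non-isotropic vectors in the
Clifford algebra of $V$. Put $\delta=1$ if $g$ is even and $\delta=-1$ if
$g$ is odd. If $\epsilon=\delta=1$, a scalar multiple of $g$ lies in $G$ and
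we are done.

Suppose that $a$ has on $V$ a Jordan block of odd size with eigenvalue
$\eta\in\{\pm1\}$. Then $V$ has a non-degenerate $a$-stable subspace $U$
affording one such block \cite[IV.2]{SS}. The product $r$ of an orthogonal
basis of $U$ is odd, and
\[
ara^{-1}=\det(a|_U)\,r=\eta r .
\]
Replacing $g$ by $gr$ therefore replaces $(\epsilon,\delta)$ by
$(\eta\epsilon,-\delta)$.

Now let $M=V$ and $t=-\eta$ in \eqref{eq:exterior}. A factor
$1-\eta\hat\sigma\zeta^w$ vanishes only if $\sigma=\eta$ and $p$ divides
$w$. Since $|w|<p$, this forces $w=0$, so the block has odd size. Thus:
\begin{itemize}
\item[$(*)$] if $\sum_i(-\eta)^i\chi(\Lambda^iV,a)=0$, then $a$ has a block
of odd size with eigenvalue $\eta$.
\end{itemize}
We shall also use that the Clifford algebra is isomorphic to $\Lambda V$ as
a $G$-module, compatibly with parity.

In type $B$, let $\Delta$ be the spin module. Then
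$\Lambda V\simeq\End(\Delta)\oplus\End(\Delta)$. If $\epsilon=-1$, then (a)
gives $\chi(\Delta,a)=0$. So $(*)$ applies with $\eta=-1$, and we may change
$g$ to make $\epsilon=1$. The product of an orthogonal basis of $V$ is odd
and central, so we may then also make $\delta=1$.

In type $D$, let $\Delta^\pm$ be the half-spin modules, so that
$\Lambda V\simeq\End(\Delta^+\oplus\Delta^-)$. Put
\[
P=\chi(\Delta^+,a)+\chi(\Delta^-,a),\qquad
Q=\chi(\Delta^+,a)-\chi(\Delta^-,a).
\]
The sums $\sum_i\chi(\Lambda^iV,a)$ and $\sum_i(-1)^i\chi(\Lambda^iV,a)$ are
multiples of $P$ and of $Q$ respectively. Conjugation by an odd element
interchanges $\Delta^+$ and $\Delta^-$, so (a) gives $P=\epsilon P$ and
$Q=\epsilon\delta Q$.

If $\epsilon=-1$, then $P=0$. By $(*)$ with $\eta=-1$, we may change
$\epsilon$ while preserving $\epsilon\delta$. If $\epsilon\delta=-1$, then
$Q=0$. By $(*)$ with $\eta=1$, we may change $\epsilon\delta$ while
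preserving $\epsilon$. So we can arrange that $\epsilon=\delta=1$.
\end{proof}

For the exceptional types we use associated cocharacters. Let $h$ be the
Coxeter number, and let $2\rho^\vee$ be the sum of the positive coroots.
The entry $b$ of the table is the largest of $4h-4$ and the numbers
$\langle\varpi,2\rho^\vee\rangle$, with $\varpi$ a fundamental weight. In
particular $p$ is good for $G$.

\begin{prop}\label{prop:sl2}
Let $G$ be of exceptional type, let $s\in G$ be semisimple, and put
$H=C_G(s)$. Let $u\in H$ satisfy $u^p=1$.
\begin{enumerate}
\item There is a homomorphism $\Phi:\SL_2\to H$ taking
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $u$, whose
restriction $\phi$ to the diagonal torus is a cocharacter associated in $H$
to $d\Phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The
$H$-conjugacy class of $\phi$ determines that of $u$.
\item The dominant $G$-conjugate of $\phi$ takes only the values $0,1,2$ on
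the simple roots of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $H$ is connected and reductive because $G$ is simply connected
\cite[II.3.9]{SS}, and $p$ is good for $H$ \cite[Prop.~16]{MS}. For (1),
see \cite{Se} and \cite{Mc}. By \cite[Prop.~23 and Remark~25]{MS}, a
cocharacter associated to a nilpotent element in the connected centralizer
of a semisimple element is associated to it in $G$. So the dominant
conjugate of $\phi$ is given by a labeled Dynkin diagram of $G$
\cite[\S5]{Ja-nilp}, which proves (2).
\end{proof}

\begin{prop}\label{prop:exceptional}
If $G$ has exceptional type, then $a$ and $a'$ are conjugate.
\end{prop}

\begin{proof}
Mapping (a) to $k$ shows that the semisimple parts of $a$ and $a'$ have the
same traces on irreducible modules. So we may write $a=su$ and $a'=su'$ with
$s\in T$. Let $\phi$ and $\phi'$ be cocharacters of $H=C_G(s)$ attached to
$u$ and $u'$ by Proposition \ref{prop:sl2}. After conjugating $a$ and $a'$
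in $H$, we may assume that both cocharacters take values in $T$.

Let $X$ be the character group of $T$, and define
$\tau\in\Hom(X,\C^\times)$ by
\[
\tau(\mu)=\widehat{\mu(s)}\,\zeta^{\langle\mu,\phi\rangle}.
\]
Define $\tau'$ in the same way from $\phi'$.

Let $L$ be an irreducible module whose highest weight $\varpi$ is
fundamental. By Proposition \ref{prop:sl2}(2), the weights of $\phi$ on $L$
have absolute value at most $\langle\varpi,2\rho^\vee\rangle<p$. Hence each
eigenspace of $s$ on $L$ is a direct sum of simple $\SL_2$-modules $T(n)$
with $n\le p-1$. By Lemma \ref{lem:nu}(1), $\chi(L,a)$ is the value at $\tau$
of the formal character of $L$. The same holds for $a'$ and $\tau'$.

These formal characters generate the ring $\Z[X]^W$. So (a) gives
$\tau'=w\tau$ for some $w\in W$. Comparing the parts of order prime to $p$,
we see that $w$ fixes $s$; thus $w$ has a representative in $H$. Comparing the
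$p$-parts, we see that
\[
\langle\alpha,\phi'-w\phi\rangle\equiv0\pmod p
\qquad\text{for each root }\alpha .
\]
By Proposition \ref{prop:sl2}(2), these integers have absolute value at most
$4h-4<p$. Hence $\phi'=w\phi$, and $u$ and $u'$ are conjugate in $H$ by
Proposition \ref{prop:sl2}(1).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:finite}, we are in the situation of Proposition
\ref{prop:lift}. Replace the lift $a$ by $za$, with $z$ as in part (2) of
that proposition. This does not change its image in $G$, and now $a$ and $a'$
have the same quantum trace on every irreducible $\tilde G$-module.

Taking for these modules the characters of $S$, we see that $a$ and $a'$ have
the same component in $S$. Their components in $G_i$ satisfy condition (a) of
the previous section.

They also satisfy (b). Indeed, if the center of $G_i(k)$ acts trivially on an
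irreducible $G_i$-module, then so does $Z$, and Proposition
\ref{prop:lift}(1) applies with $m=1$.

By Propositions \ref{prop:AC}, \ref{prop:BD} and \ref{prop:exceptional}, the
components of $a$ and $a'$ are conjugate in each $G_i$. So $a$ and $a'$ are
conjugate in $\tilde G$, and their images are conjugate in $G$.
\end{proof}

\section{Tilting modules for projective linear groups}\label{sec:tilting}

\begin{proof}[Proof of Theorem \ref{thm:tilting}]
Let $i\in k$ be a primitive fourth root of unity, let $\dim V=4p+2$, and put
$K=J_1\oplus J_{p-1}$. Define $a,a'\in\GL(V)$ by their Jordan blocks:
\[
\begin{array}{c|cccc}
\text{eigenvalue} & 1 & i & -1 & -i\\ \hline
a  & J_p\oplus J_1 & K\oplus J_1 & J_p & K\\
a' & K\oplus J_1 & J_p\oplus J_1 & K & J_p
\end{array}
\]
The images in $\PGL(V)$ have order $4p$. Both elements have eigenvalue
multiplicities $(p+1,p+1,p,p)$, and no scalar other than $1$ preserves these.
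Since the Jordan forms of $a$ and $a'$ differ, their images are not conjugate.

For $c\in\Z/4$ and admissible $y$, define
\[
\chi_{c,y}(M,a)=\sum_{\sigma,j}m_{\sigma,j}\,\hat\sigma^{\,c}\,[j]_y .
\]
This is additive on direct sums, and multiplicative by Lemma \ref{lem:nu}(2).
The sum $y+y^{-1}$ takes $p$ distinct values as $y$ runs over the admissible
numbers, and $[j]_y$ is a polynomial of degree $j-1$ in $y+y^{-1}$. Hence the
numbers $\chi_{c,y}(M,a)$ together determine the Jordan form of $a$ on $M$.

Fix $c$ and $y$, and put
\[
\alpha(t)=\sum_l\nu_y(\Lambda^lJ_p)\,t^l,\qquad
\beta(t)=\sum_l\nu_y(\Lambda^lK)\,t^l .
\]
Each of the multisets $\Omega_p$ and $\Omega_1\sqcup\Omega_{p-1}$ meets every
residue class modulo $p$ once, and $y^{2p}=1$. So Lemma \ref{lem:nu}(3) gives
\begin{equation}\label{eq:even}
\alpha(t)\alpha(-t)=\beta(t)\beta(-t).
\end{equation}
With $e=\hat\imath^{\,c}$, the polynomial
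$F(t)=\sum_l\chi_{c,y}(\Lambda^lV,a)t^l$ equals
\[
(1+t)(1+et)\,\alpha(t)\,\beta(et)\,\alpha(e^2t)\,\beta(e^3t).
\]
The corresponding polynomial $F'$ for $a'$ is obtained by interchanging
$\alpha$ and $\beta$.

If $e=1$, then $F'=F$. If $e^2=-1$, then $F'=F$ by \eqref{eq:even}. If $e=-1$,
then $F'(t)=F(-t)$. In every case there is a sign $\epsilon$ such that
\[
\chi_{c,y}(\Lambda^lV,a')=\epsilon^l\,\chi_{c,y}(\Lambda^lV,a)
\qquad\text{for all }l .
\]

The split Grothendieck ring of tilting $\GL(V)$-modules is generated by the
exterior powers of $V$ and the inverse of the determinant \cite{Do}. A tilting
module $M$ for $\PGL(V)$ lies in the part of degree $0$ of this ring, where the
signs cancel. Thus $\chi_{c,y}(M,a)=\chi_{c,y}(M,a')$ for all $c$ and $y$, and
so $a$ and $a'$ are similar on $M$.
\end{proof}

By Theorem \ref{thm:main}, some irreducible $\PGL(V)$-module does distinguish
these two elements. By Theorem \ref{thm:tilting}, no such module is tilting.

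\end{document}
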